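\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Fundamental sets in topological groups]{Fundamental sets in topological groups:\\ a counterexample and a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of S.~A.~Antonyan asserts that, for every locally compact subgroup $G$ of a Hausdorff topological group $X$, there is a closed $G$-fundamental set in $X$. We show that it is false in this generality. It fails for every noncompact $G$ in a suitable $X$, and for $G=\mathbb Z$ or $G=\mathbb R$ one can take $X$ paracompact with $X/G$ not normal. We then give a short elementary proof of the theorem under an additional condition which is also necessary. The condition holds if $X$ is metrizable, abelian, Lindel\"of, separable or \v Cech-complete, and if $G$ is a normal subgroup.
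\end{abstract}

\maketitle

\section{Introduction}

Let a locally compact group $G$ act continuously on a Tychonoff space $X$. Following R.~Palais \cite{pal:61}, one calls a set $S\subset X$ {\it small} if every point of $X$ has a neighborhood $V$ for which the set $\{g\in G\mid gV\cap S\ne\emptyset\}$ is relatively compact in $G$. The action is {\it proper} if the small open sets cover $X$. A small set which meets every orbit is called {\it fundamental}.

Fundamental sets are closely tied to the following conjecture, which goes back to O.~H\'ajek \cite{haj:71} and H.~Abels \cite{ab:74} and is quoted here from \cite{ant:10}.

\begin{conjecture}\label{Conj}
If a locally compact group $G$ acts properly on a paracompact space $X$, then $X/G$ is paracompact.
\end{conjecture}

S.~A.~Antonyan \cite{ant:10} studied the case in which $X$ is a topological group and $G$ is a locally compact subgroup acting by $g*x=xg^{-1}$. This is the only action considered below, and all groups are Hausdorff. His first result is the following; we include a condensed proof.

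\begin{theorem}[{\cite[Theorem~1.1]{ant:10}}]\label{T:proper}
Every locally compact subgroup $G$ of a topological group $X$ acts properly on $X$.
\end{theorem}

The main theorem of that paper, \cite[Theorem~1.2]{ant:10}, asserts that $X$ always contains a closed fundamental set. Our aim was to simplify its proof. However, {\it the theorem cannot be proved at full strength, because it is false}.

\begin{theorem}\label{T:counter}
Every noncompact locally compact group $G$ is a topological subgroup of a group $X$ with the following properties:
\begin{enumerate}
\item $X$ contains no fundamental set, closed or not;
\item the coset space $X/G$ is not normal;
\item if $G$ is second countable, then $X$ is paracompact.
\end{enumerate}
\end{theorem}

The faulty step in \cite{ant:10} is Lemma~3.1 there; see Remark~\ref{R:gap}. Theorems~\ref{T:proper} and~\ref{T:counter} together disprove Conjecture~\ref{Conj}, already for $G=\mathbb Z$ and $G=\mathbb R$. Closed subspaces and closed images of normal spaces are normal, so the case $G=\mathbb R$ also refutes \cite[Corollaries~1.3--1.5]{ant:10} and \cite[Corollary~1.5]{ant:11}. (We use the numbering of the arXiv versions.) The existence of fundamental sets and the paracompactness of $X/G$ have been invoked in later work, for instance in \cite{chi:24} and \cite{km:24}; we do not examine the conclusions of those papers. We know of no earlier correction.

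Here is the corrected form of the theorem.

\begin{theorem}\label{T:main}
Let $G$ be a locally compact subgroup of a topological group $X$. Then $X$ contains a closed fundamental set if and only if the identity of $X$ has neighborhoods $U_1,U_2,\dots$ such that
\begin{equation}\label{star}
\text{for each $x\in X$ there are $n$ and a small set $S$ with $U_nx\subset SG$.}
\end{equation}
\end{theorem}

Necessity is trivial, and the content of the theorem is sufficiency. The argument of \cite{ant:10} treats the special case in which one neighborhood $U$ makes all the sets $Ux$ small. It goes through Markov's theorem on uniformly continuous functions, an equivariant map to a Banach space, a pseudometric on an orbit space, and A.~H.~Stone's paracompactness theorem. We keep from it the use of right translates, but need none of these tools: we choose one point in each coset and check directly that the resulting set is small. The well-ordering device behind the choice is adapted from M.~E.~Rudin's proof \cite{rud:69} of Stone's theorem.

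Condition (\ref{star}) is easy to verify in the familiar classes of groups. A group $X$ is {\it $\omega$-balanced} if for each neighborhood $O$ of the identity there are neighborhoods $U_1,U_2,\dots$ of the identity such that every $x\in X$ satisfies $x^{-1}U_nx\subset O$ for some $n$. Metrizable, abelian, Lindel\"of and separable groups are $\omega$-balanced \cite[\S3.4]{arhtk}. A group is {\it feathered} if it contains a nonempty compact set with a countable base of neighborhoods. Locally compact groups and, more generally, \v Cech-complete groups are feathered \cite[\S4.3]{arhtk}.

\begin{corollary}\label{C:classes}
Let $G$ be a locally compact subgroup of a topological group $X$. If $X$ is $\omega$-balanced or feathered, or if $G$ is compact or is a normal subgroup, then $X$ contains a closed fundamental set.
\end{corollary}

In these cases the transfer principle of \cite{ant:10} remains valid.

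\begin{corollary}\label{C:perfect}
If {\rm(\ref{star})} holds, then the projection $p:X\to X/G$ maps some closed subset of $X$ perfectly onto $X/G$. Hence $X/G$ has every property of $X$ which passes to closed subspaces and to perfect images, such as paracompactness or normality.
\end{corollary}

Section~2 fixes the notation, and Section~3 contains the proofs.

\section{Preliminaries}

From now on $G$ is a locally compact, hence closed, subgroup of a topological group $X$ with identity $e$. A subset of $G$ will be called {\it bounded} if its closure in $G$ is compact. For $V,S\subset X$ the {\it transporter} from $V$ to $S$ is
$$\langle V,S\rangle=\{g\in G\mid Vg^{-1}\cap S\ne\emptyset\}=G\cap S^{-1}V.$$
Thus $S$ is small when every point has a neighborhood $V$ with $\langle V,S\rangle$ bounded, and fundamental when, in addition, $SG=X$.

We need four standard facts (cf. \cite[Propositions~1.2 and~1.4]{ab:78}).

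\smallskip
(a) {\it Subsets and finite unions of small sets are small.} This is clear.

\smallskip
(b) {\it The closure of a small set is small.} Indeed, $\langle V,\overline S\rangle=\langle V,S\rangle$ for open $V$.

\smallskip
(c) {\it If every point has a neighborhood $V$ such that $S\cap VG$ is small, then $S$ is small.} Indeed, $\langle V',S\rangle=\langle V',S\cap VG\rangle$ for all $V'\subset V$.

\smallskip
(d) {\it If $F$ is closed and small, then $p|_F$ is closed and has compact fibers.} Given $y\in X$, take an open $V\ni y$ and a compact $T\subset G$ containing $\langle V,F\rangle$. Then $F\cap yG=F\cap yT^{-1}$ is compact. If $C\subset F$ is closed, then so is $CT$, and $V\cap CG=V\cap CT$. As $y$ is arbitrary, $CG$ is closed.

\smallskip
The next lemma is needed only for assertion (3) of Theorem~\ref{T:counter}. It is a special case of a theorem of A.~P.~Kombarov \cite{kom:73}, and we prove it for completeness.

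\begin{lemma}\label{L:sigma}
Let $P_k$, $k\in K$, be metrizable spaces with base points $o_k$. Then the subspace $\Sigma\subset\prod_{k\in K}P_k$ of all points $z$ with $z_k=o_k$ for all but finitely many $k$ is paracompact.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be an open cover of $\Sigma$. For finite $J\subset K$, view $P_J=\prod_{k\in J}P_k$ as a subspace of $\Sigma$, and let $\pi_J:\Sigma\to P_J$ be the projection. Each point of $P_J$ has a neighborhood of the form $\pi_J^{-1}(W)\cap\pi_D^{-1}(N)$ inside a member of $\mathcal U$, where $W$ is open in $P_J$, the set $D\subset K\setminus J$ is finite, and $N$ is an open neighborhood of the base point of $P_D$. Since $P_J$ is metrizable, it has a locally finite open cover $\mathcal W_J$ each member $W$ of which comes with such sets $D(W)$ and $N(W)$.

Consider the chains $(W_0,\dots,W_n)$ with $W_m\in\mathcal W_{J_m}$, where $J_0=\emptyset$ and $J_{m+1}=J_m\cup D(W_m)$. By induction on $n$, the sets $\bigcap_{m\le n}\pi_{J_m}^{-1}(W_m)$ form a locally finite family for each $n$. Therefore the open sets
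$$\pi_{D(W_n)}^{-1}\big(N(W_n)\big)\cap\bigcap_{m\le n}\pi_{J_m}^{-1}(W_m)$$
form a $\sigma$-locally finite family, and each of them lies in a member of $\mathcal U$. They cover $\Sigma$. Indeed, given $z$, choose successively $W_m\ni\pi_{J_m}(z)$. The sets $D(W_m)$ are pairwise disjoint, so some $D(W_n)$ misses the finite set $\{k\mid z_k\ne o_k\}$, and $z$ lies in the set attached to $(W_0,\dots,W_n)$. Finally, a regular space in which every open cover has a $\sigma$-locally finite open refinement is paracompact \cite[Theorem~5.1.11]{eng:77}.
\end{proof}

\section{Proofs}

\noindent
{\it Proof of Theorem~\ref{T:proper}}.
Let $O$ be a symmetric open neighborhood of $e$ with $G\cap O^4$ bounded. We show that $xO$ is small for every $x\in X$. For $y\in X$ take the neighborhood $V=xOx^{-1}y$. The set $T=\langle V,xO\rangle=G\cap O^2x^{-1}y$ satisfies $TT^{-1}\subset G\cap O^4$, so it is bounded. \qed

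\bigskip

We now construct the group of Theorem~\ref{T:counter}. Let $G$ be noncompact and let $L=L^2(G)$ carry the left regular representation; note that $L$ is infinite-dimensional. Take an uncountable set $I$ and form the Hilbert sum
$$H=L\oplus M\oplus\bigoplus_{i\in I}H_i,$$
where $M$ and all the $H_i$ are copies of $L$. We refer to these summands as {\it blocks}. Let $X$ be the group of all unitary operators on $H$ which are the identity on all but finitely many blocks. With the topology of pointwise convergence, $X$ is a Hausdorff topological group.

Let $G$ act on $L$ by the regular representation and trivially on the other blocks. This defines a continuous homomorphism $G\to X$. It is a topological embedding: if $C$ is a compact neighborhood of $e$ in $G$ and $\xi\in L$ is a unit vector supported in $C$, then $g\xi\perp\xi$ for all $g\notin CC^{-1}$. We identify $G$ with its image.

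Fix unitary operators $u:M\to L\oplus M$ and $u_i:L\oplus H_i\to H_i$. Define $x_i\in X$ to be $u$ on $M$, $u_i$ on $L\oplus H_i$, and the identity on the remaining blocks.

\begin{lemma}\label{L:link}
Let $V_i$ be a neighborhood of $x_i$ for each $i\in I$, and let $A\subset I$ be countably infinite. Then there are $i\in A$, $j\in I\setminus A$ and a compact set $Q\subset G$ such that $V_ig\cap V_j\ne\emptyset$ for all $g\in G\setminus Q$.
\end{lemma}

\begin{proof}
The compactly supported functions in $L$ and the blocks other than $L$ span a dense subspace of $H$, and $X$ consists of isometries. Hence for each $i$ there are a finite-dimensional space $E_i\subset L$ of compactly supported functions and a finite set $J_i\subset I$ such that $V_i$ contains every $x\in X$ which agrees with $x_i$ on $E_i$, on $M$, and on all $H_k$ with $k\in J_i$.

Choose $j\in I$ outside the countable set $A\cup\bigcup_{k\in A}J_k$, and then $i\in A\setminus J_j$. Thus $j\notin J_i$ and $i\notin J_j$. Let $C\subset G$ be a compact set supporting all functions in $E_i$ and $E_j$, and put $Q=CC^{-1}$. If $g\in G\setminus Q$, then $gE_j\perp E_i$, and we may define
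$$x=\begin{cases}
u_i&\text{on } E_i\oplus H_i,\\
u_jg^{-1}&\text{on } gE_j\oplus H_j,\\
u&\text{on } M,\\
\mathrm{id}&\text{on } H_k,\ k\ne i,j.
\end{cases}$$
The images lie in the mutually orthogonal spaces $H_i$, $H_j$, $L\oplus M$ and $H_k$, so $x$ is an isometry. The orthogonal complements of its domain and range are
$$L\ominus(E_i\oplus gE_j)\qquad\text{and}\qquad u_i(L\ominus E_i)\oplus u_j(L\ominus E_j).$$
Both have the same Hilbert dimension as $L$, so $x$ extends to an element of $X$.

Now $x$ agrees with $x_i$ on $E_i$ and on all blocks except possibly $L$ and $H_j$, whence $x\in V_i$. Likewise $xg$ agrees with $x_j$ on $E_j$ and on all blocks except possibly $L$ and $H_i$, whence $xg\in V_j$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{T:counter}}. Fix a countably infinite set $A\subset I$.

(1) Suppose that $S$ is fundamental. Choose neighborhoods $V_i$ of the points $x_i$ with $T_i=\langle V_i,S\rangle$ bounded, and take $i$, $j$, $Q$ from Lemma~\ref{L:link}. For $g\in G\setminus Q$ there is $x\in V_i$ with $xg\in V_j$. Write $x=sh$ with $s\in S$ and $h\in G$. Then $h\in T_i$ and $hg\in T_j$. Hence $G=Q\cup T_i^{-1}T_j$ is compact, a contradiction.

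(2) Fix a unit vector $\xi\in L$. Every element of $x_iG$ sends $\xi$ to a unit vector of $H_i$. So for each $y\in X$ the neighborhood $\{x\mid \|x\xi-y\xi\|<1/2\}$ of $y$ meets at most one of the closed sets $x_iG$. It follows that $\{p(x_i)\mid i\in A\}$ and $\{p(x_j)\mid j\notin A\}$ are disjoint closed subsets of $X/G$. If they had disjoint open neighborhoods, the preimages $V$ and $V'$ of these would satisfy $Vg\cap V'=\emptyset$ for all $g\in G$. This contradicts Lemma~\ref{L:link}, applied with $V_i=V$ for $i\in A$ and $V_j=V'$ for $j\notin A$.

(3) If $G$ is second countable, then each block $B$ is separable. Hence the space $P_B$ of pairs $(v_B,w_B)$ of linear isometries $B\to H$ is metrizable in the topology of pointwise convergence. Take the pair of inclusions as its base point, and form $\Sigma\subset\prod_BP_B$ as in Lemma~\ref{L:sigma}. The map $x\mapsto(x|_B,x^{-1}|_B)_B$ embeds $X$ in $\Sigma$. Its image is defined by the closed conditions
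$$(v_B\xi,v_{B'}\eta)=(\xi,\eta)=(w_B\xi,w_{B'}\eta),\qquad (v_B\xi,\eta)=(\xi,w_{B'}\eta)$$
on inner products, for all blocks $B,B'$ and all $\xi\in B$, $\eta\in B'$. Indeed, these say that the $v_B$ and the $w_B$ assemble into isometries $v$ and $w$ of $H$ with $w=v^*$, that is, into a unitary operator and its inverse. Being closed in $\Sigma$, the space $X$ is paracompact. \qed

\begin{remark}\label{R:gap}
Lemma~3.1 of \cite{ant:10} claims that, for a sufficiently small symmetric neighborhood $U$ of $e$, all right translates $Ux$ are small. Its proof rests on the equality $\langle Ux,x^{-1}V\rangle=\langle xU,V\rangle x$. The left side lies in $G$ and the right side in $Gx$, so for $x\notin G$ the equality fails unless both sides are empty. The lemma itself fails in the group above. Since $x_iGx_i^{-1}$ acts trivially on $H_i^\perp$, any neighborhood $U$ of $e$ contains it for all but finitely many $i$. For such $i$ the set $Ux_i$ contains the whole coset $x_iG$, and so is not small.
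\end{remark}

\medskip

\noindent
{\it Proof of Theorem~\ref{T:main}}.
If $S$ is fundamental, then (\ref{star}) holds with any $U_n$. Conversely, assume (\ref{star}). Shrinking the $U_n$, we may suppose that they are symmetric and that $U_{n+1}^5\subset U_n$. Well-order the family of all small sets. For $x\in X$, let $S_x$ be the first small set such that $U_nx\subset S_xG$ for some $n$. Fix such an $n=n(x)$ and put $V_x=U_{n(x)+1}\,x$.

\smallskip
{\it Claim. If $n(a)=n(b)\le n(y)$ and $V_yG$ meets both $V_aG$ and $V_bG$, then $S_a=S_b$.}

\smallskip
Put $U=U_{n(a)+1}$. Since $V_y\subset Uy$, we have $y\in U^2aG$ and $b\in U^2yG$. Hence $Ub\subset U^5aG\subset S_aG$, and so $S_b\le S_a$. By symmetry, $S_a=S_b$.

\smallskip
For each coset $C\in X/G$ choose a point $a=a(C)$ with $C\subset V_aG$ and with $n(a)$ as small as possible; this can be done because $xG\subset V_xG$. Since $V_aG\subset S_aG$, we can pick a point $s(C)\in C\cap S_a$. Let $S$ be the set of all these points, so that $SG=X$.

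Let $y\in X$. If $s(C)\in V_yG$, then $C\subset V_yG$. Hence $V_yG$ meets $V_{a(C)}G$, and $n(a(C))\le n(y)$ by minimality. By the Claim, at most $n(y)$ different sets $S_{a(C)}$ arise from such cosets $C$. They cover $S\cap V_yG$, which is therefore small by (a). By (c) and (b), $\overline S$ is a closed fundamental set. \qed

\bigskip

\noindent
{\it Proof of Corollary~\ref{C:classes}}.
In each case we find neighborhoods $U_n$ of $e$ such that, for every $x$, some $U_nx$ is itself small; this gives (\ref{star}). Let $O$ be as in the proof of Theorem~\ref{T:proper}.

If $X$ is $\omega$-balanced, take the $U_n$ from the definition. For every $x$, some $U_nx$ lies in the small set $xO$.

If $X$ is feathered, then after a translation there is a compact set $K\ni e$ with a base of neighborhoods $U_1,U_2,\dots$. The compact set $Kx$ is covered by finitely many small open sets. Their union is small and contains some $U_nx$.

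If $G$ is compact, every set is small. If $G$ is a normal subgroup, put $O'=x^{-1}Ox$. Then $G\cap(O')^4=x^{-1}(G\cap O^4)x$ is bounded, so $Ox=xO'$ is small by the proof of Theorem~\ref{T:proper}. In both cases take $U_n=O$. \qed

\bigskip

\noindent
{\it Proof of Corollary~\ref{C:perfect}}.
Apply (d) to the closed fundamental set given by Theorem~\ref{T:main}. \qed

\end{document}
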